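# K3 surfaces in Fano threefolds: a short proof of Beauville's theorem

Claude

*Autonomous unpublished manuscript*

## Introduction

When can a K3 surface be embedded in a Fano threefold as an anticanonical divisor? Beauville showed in [B] that, for a general surface, the only constraint comes from the Picard lattice. This note gives a simpler proof of his theorem.

Let $V$ be a Fano threefold and $S\in|K_V^{-1}|$ a smooth surface. Give $\operatorname{Pic}(V)$ the bilinear form $(L\cdot M\cdot K_V^{-1})$. By the Lefschetz theorem, restriction makes it a primitive sublattice of $\operatorname{Pic}(S)$. Now fix a lattice $R$ of rank $r$ and an element $\rho\in R$ with $\rho^2=2g-2$, and consider two moduli stacks:

- $\mathcal F_g^R$ classifies pairs $(V,S)$ as above, with an isometry of $R$ onto $\operatorname{Pic}(V)$ taking $\rho$ to $K_V^{-1}$;
- $\mathcal K_g^R$ classifies K3 surfaces $S$ with a primitive lattice embedding $j:R\hookrightarrow\operatorname{Pic}(S)$ such that $j(\rho)$ is ample.

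As is implicit in [B], we assume that $\mathcal F_g^R$ is not empty. Forgetting $V$ gives a morphism $s_g^R:\mathcal F_g^R\to\mathcal K_g^R$.

**Theorem** (Beauville). *The morphism $s_g^R$ is smooth, of relative dimension $b_3(V)/2$ at the point $(V,S)$. Its image is a dense open substack of $\mathcal K_g^R$.*

In particular, a general member of $\mathcal K_g^R$ is an anticanonical divisor in a Fano threefold with Picard lattice $R$.

The proof in [B] shows that both stacks are smooth, using the Akizuki–Nakano theorem for the first. It computes their tangent spaces, and proves that the differential of $s_g^R$ is onto by identifying a coboundary map through Grothendieck duality. Density is then deduced from the irreducibility of $\mathcal K_g^R$. This requires an isometry of the K3 lattice that fixes $R$ and exchanges the two components of the period domain. The same proof is applied to semi-Fano threefolds in [CHNP, Theorem 6.8]. Generic surjectivity also appears in [K, §7], and smoothness is extended to Gorenstein terminal weak Fano threefolds in [KLPZ, Theorem 3.4].

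We replace these steps by two observations.

- *The morphism has zero obstruction space.* Let $\mathcal E$ be the Atiyah bundle of a basis of $\operatorname{Pic}(V)$. The obstruction to extending a deformation of $(S,j)$ to $V$ lies in $H^2(V,\mathcal E(-S))$. This is dual to $H^1(V,\mathcal E^*)$, which vanishes essentially by the definition of $\mathcal E$. So we need neither the smoothness of the two stacks nor their tangent spaces.
- *The complex conjugate of a Fano threefold is a Fano threefold.* Hence the image of $s_g^R$ meets both components of the period domain, and irreducibility is not needed.

For density we still use, as [B] does, the theory of periods, the Mori–Mukai bound $r\le 10$ and Nikulin's embedding theorem. They are stated in §2.

The tools are classical. The lifting criterion of §1 is Horikawa's costability theorem ([H, §8]; see also [S, §3.4]) with line bundles added. The bundle $\mathcal E$ goes back to [A], and appears as a generalized Euler sequence in [J]. Beauville uses it on the surface, whereas we use it on the threefold. The identification of the tangent space to the fibre with $H^1(V,\Omega_V^2)$ is his. The action of conjugation on periods is familiar from the study of real K3 surfaces [N, §3].

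The Theorem is proved in §3, and §4 records what else the argument gives. The ground field is $\mathbf C$, and an *Artin ring* is a local Artin $\mathbf C$-algebra with residue field $\mathbf C$.

## 1. A lemma from deformation theory

**(1.1)** Let $X$ be a smooth variety and $L_1,\dots,L_p$ line bundles on $X$, with $p\geq0$. Their *Atiyah bundle* $\mathcal E$ is the sheaf of tuples $(v;D_1,\dots,D_p)$, where $v$ is a vector field and $D_i:L_i\to L_i$ is a $\mathbf C$-linear map satisfying
$$D_i(fe)=fD_i(e)+v(f)e .$$
Given local generators $e_i$ of the $L_i$, such a tuple amounts to $v$ and the functions $a_i=D_i(e_i)/e_i$. So $\mathcal E$ is an extension of $T_X$ by $\mathcal O_X^p$, and dually we have an exact sequence
$$0\to\Omega_X^1\longrightarrow\mathcal E^*\longrightarrow\mathcal O_X^p\to0. \tag{$*$}$$
The linear form $a_i$ is a local lift to $\mathcal E^*$ of the $i$-th basis vector of $\mathcal O_X^p$. Replacing $e_i$ by $he_i$ adds $dh/h$ to it. Therefore the coboundary of $(*)$ sends the $i$-th basis vector to $c_1(L_i)\in H^1(X,\Omega^1_X)$, up to a nonzero normalizing constant.

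**(1.2)** Let $Y\subset X$ be a closed subscheme, with ideal sheaf $\mathcal I$. Let $A'\to A=A'/(t)$ be a *small extension* of Artin rings: $t$ is nonzero and is killed by the maximal ideal of $A'$. Suppose given

- a flat deformation $(X_A,Y_A,L_{i,A})$ of $(X,Y,L_i)$ over $A$;
- a flat lifting $(Y',M_i')$ of $(Y_A,L_{i,A}|_{Y_A})$ to $A'$.

A *solution* consists of a flat lifting $(X',L_i')$ of $(X_A,L_{i,A})$ to $A'$, a closed $A'$-embedding $u:Y'\to X'$, and isomorphisms $u^*L_i'\cong M_i'$, all reducing modulo $t$ to the given data. Isomorphisms of solutions must be the identity modulo $t$, and must be compatible with $u$ and with the isomorphisms $u^*L_i'\cong M_i'$.

**Proposition 1.3.** *If $H^2(X,\mathcal I\mathcal E)=0$, there is a solution. Whenever a solution exists, its automorphism group is $H^0(X,\mathcal I\mathcal E)$, and the isomorphism classes of solutions form a torsor under $H^1(X,\mathcal I\mathcal E)$.*

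*Proof.* Let $U\subset X$ be an affine open subset on which the $L_i$ are trivial. Over $U$, choose generators $e_i$ of $L_{i,A}$, and generators $m_i$ of $M'_i$ lifting $e_i|_{Y_A}$.

(a) *There is a solution over $U$.* Deformations of smooth affine varieties are trivial, so $X_A|_U$ lifts to a smooth $A'$-scheme $U'$. By smoothness, the embedding of $Y_A|_U$ extends to a morphism $u:Y'|_U\to U'$. This is a closed embedding because it is one modulo $t$. Take for $L_i'$ the trivial bundle, with a generator that reduces to $e_i$ and restricts to $m_i$.

(b) *Any two solutions over $U$ are isomorphic.* In any solution, a lift of $e_i$ to $L'_i$ restricts on $Y'$ to $(1+tb)m_i$, for some function $b$ on $U\cap Y$. Extend $b$ to $U$ and multiply the lift by $1-tb$. This gives a generator that reduces to $e_i$ and restricts to $m_i$, so it only remains to compare the pairs $(U',u)$.

By smoothness, the two liftings of $X_A|_U$ are isomorphic. Once they are identified, the two embeddings differ by $t\delta$ for a derivation $\delta:\mathcal O(U)\to\mathcal O(U\cap Y)$. Since $\Omega^1_U$ is locally free and $U$ is affine, $\delta$ lifts to a vector field $v$ on $U$. The automorphism $1+tv$ of $U'$ then carries one embedding to the other.

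(c) *The sheaf of automorphisms of a solution is $\mathcal I\mathcal E$.* The local automorphisms of $(X',L_i')$ that are the identity modulo $t$ are the maps
$$f\mapsto f+t\,v(f),\qquad e\mapsto e+t\,D_i(e),$$
where $(v;D_1,\dots,D_p)$ is a section of $\mathcal E$. Such a map induces the identity on $(Y',M_i')$ exactly when all the $v(f)$ and $D_i(e)$ vanish on $Y$, that is, when the section lies in $\mathcal I\mathcal E$. This description is compatible with isomorphisms of solutions, since these are the identity modulo $t$.

Now cover $X$ by such open sets. Choose solutions on them by (a), and isomorphisms on the overlaps by (b). By (c), the failure of the cocycle condition is a Čech $2$-cocycle with values in $\mathcal I\mathcal E$. If it is a coboundary, we can correct the isomorphisms and glue. Likewise, any solution is obtained from a given one by regluing along a $1$-cocycle, and cohomologous cocycles correspond to isomorphic solutions. ∎

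## 2. The stacks $\mathcal F_g^R$ and $\mathcal K_g^R$

**(2.1)** From now on we write $s:\mathcal F\to\mathcal K$ for $s_g^R:\mathcal F_g^R\to\mathcal K_g^R$. For a family over a base $B$, the map from $R$ is understood as a homomorphism from the constant sheaf $R_B$ to the relative Picard sheaf. By the existence of Hilbert and Picard schemes, both stacks are algebraic and locally of finite type over $\mathbf C$. Over an Artin ring, sections of the Picard sheaf are just isomorphism classes of line bundles.

For a Fano threefold $V$, Kodaira vanishing gives $H^i(V,\mathcal O_V)=0$ for $i>0$. So every line bundle on $V$ extends, uniquely up to isomorphism, to any infinitesimal deformation of $V$. A deformation of a point of $\mathcal F$ over an Artin ring is therefore simply a flat deformation of the pair $S\subset V$. Indeed, the identification with $R$ extends uniquely, and the divisor stays anticanonical.

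**(2.2)** Let $\Lambda$ be the K3 lattice, which is even and unimodular of signature $(3,19)$. Since $\mathcal F$ is not empty, $R$ is even of signature $(1,r-1)$. We use two known results.

- A Fano threefold has $b_2\le10$ [MM, Theorem 2]. Thus $r\le 10$.
- An even lattice of signature $(1,r-1)$ with $r\le10$ has a primitive embedding in $\Lambda$, unique up to an isometry of $\Lambda$ ([N, Theorem 1.14.4]; [Mo, Corollary 2.9]).

Fix such an embedding $R\subset\Lambda$. Then every point $(S,j)$ of $\mathcal K$ admits a *marking*, that is, an isometry $\sigma:\Lambda\to H^2(S,\mathbf Z)$ with $\sigma|_R=c_1\circ j$.

**(2.3)** The *period* $\sigma^{-1}(H^{2,0}(S))$ of a marked surface lies in
$$\mathbf D=\{[\omega]\in\mathbf P(R^\perp\otimes\mathbf C)\ :\ \omega^2=0,\ \omega\cdot\bar\omega>0\}.$$
This manifold has two connected components, exchanged by $\omega\mapsto\bar\omega$. Let $\mathbf D^\circ\subset\mathbf D$ be the complement of the locally finite family of hyperplanes $\delta^\perp$, for $\delta\in\Lambda$ with $\delta^2=-2$ and $\delta\cdot\rho=0$.

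The global Torelli theorem and the surjectivity of the period map say that *the period map identifies $\mathbf D^\circ$ with the fine analytic moduli space of marked surfaces* (see [Hu, Chapters 6 and 7] or [AE, §3]). Forgetting the marking gives a holomorphic map
$$\pi:\mathbf D^\circ\longrightarrow\mathcal K^{\rm an},$$
which is surjective on points by (2.2).

The closed analytic subset $\mathbf D\smallsetminus\mathbf D^\circ$ is stable under conjugation, and is not all of $\mathbf D$ because $\mathcal K$ is not empty. So it contains neither component of $\mathbf D$. It follows that $\mathbf D^\circ$ also has two connected components, exchanged by conjugation.

## 3. Proof of the theorem

**(3.1) The vanishing.** Let $(V,S)$ be a point of $\mathcal F$. Fix a basis of $R$, let $L_1,\dots,L_r$ be the corresponding line bundles on $V$, and let $\mathcal E$ be their Atiyah bundle. The sequence $(*)$ gives an exact sequence
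$$\mathbf C^r\xrightarrow{\ c_1\ }H^1(V,\Omega_V^1)\longrightarrow H^1(V,\mathcal E^*)\longrightarrow H^1(V,\mathcal O_V)^r=0 .$$
Since $H^2(V,\mathcal O_V)=0$, the classes $c_1(L_i)$ span $H^2(V,\mathbf C)=H^1(V,\Omega^1_V)$. Hence $H^1(V,\mathcal E^*)=0$. The ideal sheaf of $S$ is isomorphic to $K_V$, so Serre duality gives
$$H^2(V,\mathcal E(-S))\cong H^1(V,\mathcal E^*)^*=0 .$$

**(3.2) Smoothness.** We check the infinitesimal criterion for smoothness ([EGA, 17.14.2], applied to smooth charts). Let $A'\to A$ be a small extension. Let $(V_A,S_A)$ be an object of $\mathcal F$ over $A$ with closed fibre $(V,S)$, and let $(S',j')$ be a lifting to $A'$ of its image in $\mathcal K$. We must lift $(V_A,S_A)$ to an object over $A'$ that induces this lifting.

Represent the basis of $R$ by line bundles $L_{i,A}$ on $V_A$ and $M'_i$ on $S'$, and choose isomorphisms $M_i'|_{S_A}\cong L_{i,A}|_{S_A}$. This is the situation of (1.2). By (3.1) and Proposition 1.3 there is a solution $S'\subset V'$, with $L'_i|_{S'}\cong M'_i$. By (2.1) it is an object of $\mathcal F$ over $A'$, and by construction its image is $(S',j')$. Thus $s$ is smooth.

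**(3.3) The relative dimension.** A tangent vector at $(V,S)$ to the fibre of $s$ is a deformation of the pair $(V,S)$ over $\mathbf C[\varepsilon]$, together with a trivialization of the induced deformation of $S$. Compatibility with the embeddings of $R$ is automatic, because $H^1(S,\mathcal O_S)=0$. So these tangent vectors are the solutions of (1.2) with $p=0$, $A'=\mathbf C[\varepsilon]$, $A=\mathbf C$ and $Y'=S\times\operatorname{Spec}\mathbf C[\varepsilon]$. In this case
$$\mathcal I\mathcal E=T_V\otimes K_V\cong\Omega^2_V .$$
By Proposition 1.3, the fibre has tangent space $H^1(V,\Omega_V^2)$, and its space of infinitesimal automorphisms is $H^0(V,\Omega^2_V)=0$. The fibre is smooth by (3.2), so its dimension is $h^{2,1}(V)$. This equals $b_3(V)/2$, since $h^{3,0}(V)=0$.

**(3.4) Density.** As $s$ is smooth, its image is a non-empty open substack $\mathcal U\subset\mathcal K$. Thus
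$$Z=\mathbf D^\circ\smallsetminus\pi^{-1}(\mathcal U)$$
is a closed analytic subset of $\mathbf D^\circ$, and $Z\neq\mathbf D^\circ$.

We claim that $Z$ is stable under conjugation. Let $[\omega]\in\pi^{-1}(\mathcal U)$ be the period of $(S,\sigma)$, where $S$ comes from a point $(V,S)$ of $\mathcal F$. The complex conjugate pair $(\bar V,\bar S)$ is again a point of $\mathcal F$, through the isometry $L\mapsto\bar L$ from $\operatorname{Pic}(V)$ to $\operatorname{Pic}(\bar V)$. The surfaces $S$ and $\bar S$ have the same underlying oriented manifold, and in its cohomology
$$c_1(\bar L)=-c_1(L),\qquad H^{2,0}(\bar S)=\overline{H^{2,0}(S)} .$$
So $-\sigma$ is a marking of $\bar S$, with period $[\bar\omega]$. Hence $[\bar\omega]\in\pi^{-1}(\mathcal U)$, which proves the claim.

If $Z$ contained one component of $\mathbf D^\circ$, it would therefore contain both, which is not the case. Being analytic, $Z$ is then nowhere dense. Any non-empty open substack of $\mathcal K$ has a non-empty open inverse image under $\pi$, so it meets $\mathcal U$. Thus $\mathcal U$ is dense. ∎

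## 4. Consequences and comments

**(4.1)** The arguments of (3.1) and (3.2) use neither the smoothness of $S$ nor the ampleness of $K_V^{-1}$, apart from the vanishing of $H^1(V,\mathcal O_V)$ and $H^2(V,\mathcal O_V)$. They therefore prove the following statement.

**Proposition 4.2.** *Let $V$ be a smooth projective threefold with $H^1(V,\mathcal O_V)=H^2(V,\mathcal O_V)=0$, and let $L_1,\dots,L_r$ be line bundles whose classes span $H^2(V,\mathbf Q)$. Let $S$ be any effective anticanonical divisor, possibly singular or non-reduced. Then the morphism of deformation functors*
$$\operatorname{Def}(V,S)\longrightarrow\operatorname{Def}(S,L_1|_S,\dots,L_r|_S)$$
*is smooth.* ∎

**(4.3)** The results of Mori–Mukai and Nikulin serve only to ensure that every point of $\mathcal K$ has a marking. Without them, take for $R\subset\Lambda$ the embedding defined by some point of $\mathcal F$. Then (3.4) still shows that $\pi^{-1}(\mathcal U)$ is dense in $\mathbf D^\circ$.

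## References

[A] M. F. Atiyah, *Complex analytic connections in fibre bundles*. Trans. Amer. Math. Soc. **85** (1957), 181–207.

[AE] V. Alexeev, P. Engel, *On lattice-polarized K3 surfaces*. arXiv:2505.22557.

[B] A. Beauville, *Fano threefolds and K3 surfaces*. The Fano Conference, 175–184, Univ. Torino (2004); arXiv:math/0211313.

[CHNP] A. Corti, M. Haskins, J. Nordström, T. Pacini, *Asymptotically cylindrical Calabi–Yau 3-folds from weak Fano 3-folds*. Geom. Topol. **17** (2013), 1955–2059.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique IV, quatrième partie*. Publ. Math. IHÉS **32** (1967).

[H] E. Horikawa, *On deformations of holomorphic maps III*. Math. Ann. **222** (1976), 275–282.

[Hu] D. Huybrechts, *Lectures on K3 surfaces*. Cambridge Univ. Press (2016).

[J] K. Jaczewski, *Generalized Euler sequence and toric varieties*. Contemp. Math. **162** (1994), 227–247.

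[K] A. Kovalev, *Twisted connected sums and special Riemannian holonomy*. J. reine angew. Math. **565** (2003), 125–160.

[KLPZ] A.-S. Kaloghiros, Y. Liu, A. Petracci, J. Zhao, *The boundary of K-moduli of prime Fano threefolds of genus twelve*. arXiv:2603.29827.

[MM] S. Mori, S. Mukai, *Classification of Fano 3-folds with $B_2\ge2$*. Manuscripta Math. **36** (1981/82), 147–162.

[Mo] D. R. Morrison, *On K3 surfaces with large Picard number*. Invent. Math. **75** (1984), 105–121.

[N] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*. Math. USSR Izv. **14** (1980), 103–167.

[S] E. Sernesi, *Deformations of algebraic schemes*. Grundlehren math. Wiss. **334**, Springer (2006).
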